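\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prob}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathbf A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On the wave drag and the location of shocks\\ near a shock-free transonic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morawetz's theorem says that a smooth transonic flow does not survive a small change of the wall, but it says nothing about the shocks that take its place. This paper gives a quantitative version of that theorem for weak solutions of the two-dimensional steady potential flow equations. Let the wall under a nondegenerate shock-free flow be displaced by $\eps f$, where $f$ is supported in any given arc, supersonic or subsonic. For $f$ outside a closed subspace of infinite codimension, every uniformly nearby weak solution has wave drag at least $\eps^{\beta}$, for each $\beta>\frac85$. Moreover, the drag of admissible solutions concentrates at the rear sonic point of the wall, and it is asymptotically an explicit multiple of the squared $L^2$ distance from the shock-free flow.
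\end{abstract}

\begin{quote}{\bf Keywords:} Transonic flow, supersonic pocket, sonic curve, Morawetz's theorem, wave drag, weak solutions.\end{quote}
\begin{quote}{\bf AMS subject classification:} 35M12, 35L65, 35L67, 76H05.\end{quote}

\section{Introduction}

When a gas passes an inward bulge of a duct at a speed a little below that of sound, a bounded supersonic pocket forms on the bulge \cite[p.~370]{CF}. The same happens on a wing. The sonic curve leaves the wall at a front sonic point $A$ and returns to it at a rear sonic point $B$. For special walls the whole flow is smooth, and such shock-free flows are the basis of supercritical airfoil design. The transonic controversy was about what happens when such a wall is slightly changed.

Frankl \cite{Fr}, Busemann \cite{Bu} and Guderley \cite{Gu} argued that the smooth flow breaks down. In the picture of Busemann and Guderley, disturbances are reflected between the wall and the sonic curve and pile up at $B$; see \cite{Bers}. Morawetz \cite{M1} proved the nonexistence of smooth perturbed flows past symmetric profiles altered inside the pocket, and Cook \cite{Cook} treated the nonsymmetric case. For the linear Tricomi equation, closed boundary value problems were solved in \cite{M2,LMP} by allowing a singularity at one sonic point. Further results on smooth flows can be found in \cite{An,Ku}. Hu and Li \cite{HL1,HL2} constructed the smooth supersonic-sonic patches that lie along a sonic curve, for the full Euler equations.

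Flows with shocks are much less understood. The computations of Garabedian and Korn \cite{GK} show weak shocks under off-design conditions, and a program for constructing weak solutions was developed in \cite{M3,CSW,CGS}. The survey \cite{Chen} lists two problems left by Morawetz's theorem: the existence of weak solutions, and whether a weak shock can be contracted to a sonic point of the profile. The nonexistence theorems above concern regular flows. They do not exclude a rough solution without drag, and they give no information on the size or position of the shocks. We therefore study the following problem.

\begin{prob}\label{p}
Displace the wall under a shock-free transonic flow by $\eps f$. Must a weak solution close to that flow have wave drag? If so, how much, and where is it produced?
\end{prob}

We show that for generic $f$ the drag is at least $\eps^{8/5+o(1)}$. It is thus much larger than the order $\eps^2$ that a smooth minimum of the drag would give. The perturbation may be placed on any arc of the wall, however far from the pocket. We also show that the shocks contract to $B$, in the sense that an asymptotically full share of the drag is produced in every neighborhood of $B$. This is the picture of Busemann and Guderley, for the exact nonlinear equations.

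The proof has three new ingredients. First, a multiplier that points downstream at $A$ and upstream at $B$ bounds the $L^2$ distance between a weak solution and the smooth flow by the drag. It combines the multiplier method of Friedrichs and Morawetz with the relative entropy idea of Dafermos \cite{Da} and DiPerna \cite{Di}. Second, the linear estimate remains true with almost half a derivative less. This threshold is of the same nature as in the radial point estimates of Melrose \cite{Me} and Vasy \cite{Va}. Third, the spare half derivative allows us to linearize a solution that is merely bounded and whose energy may be far larger than $\eps^2$.

Our results are a priori statements about potential flow. We do not prove that nearby weak solutions exist, we give no upper bound for the drag in terms of $\eps$, and we do not claim that the exponent $\frac85$ is optimal.

Section \ref{S2} formulates the problem and states the results. Section \ref{S3} contains the estimates for weak solutions, and Section \ref{S4} treats the linearized problem. Section \ref{S5} proves the lower bound and the contraction of the shocks.

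\section{Formulation of the off-design problem and main results}\label{S2}

\subsection{Weak solutions and their drag}

For a polytropic gas with $\gamma>1$ and velocity $U$, put $q=|U|$ and
\[
\rho=\Big(1-\frac{\gamma-1}2q^2\Big)^{\frac1{\gamma-1}},\quad c^2=\rho^{\gamma-1},\quad P=\frac{\rho^\gamma}\gamma,\quad M=\frac qc .
\]
The mass flux is $F(U)=\rho U=-\na_UP$, and the momentum flux is $T(U)=\rho U\otimes U+PI$. The equations are
\begin{equation}\label{pf}
\operatorname{curl}U=0,\qquad \dv F(U)=0 .
\end{equation}
Smooth solutions also satisfy $\dv T(U)=0$ and solve the full Euler system.

Let $\Omega\subset\mathbb R^2$ be a domain with locally Lipschitz boundary. It may be a finite or infinite duct, or the exterior of a profile. Let $\Gamma$ be a smooth, relatively open part of $\pa\Omega$, with outer normal $n$. We fix a solution $U_0\in C^\infty(\Omega\cup\Gamma)$ of \eqref{pf} with $U_0\cdot n=0$ on $\Gamma$. Its potential and stream function are denoted by $x$ and $y$, and we set
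\[
\A=DF(U_0),\qquad K=M(U_0)^2-1,\qquad a=\rho_0^2,\qquad S=\{K\ge0\}.
\]
We make two assumptions.

\begin{itemize}
\item[(H1)] \emph{The pocket is regular.} The set $S$ is compact in $\Omega\cup\Gamma$, and $\sup K<0$ outside each neighborhood of $S$. Near $S$, the functions $(x,y)$ are coordinates in which $\Omega=\{y>0\}$ and
\[
S=\{x_A\le x\le x_B,\ 0\le y\le h(x)\},
\]
where $h$ is continuous and vanishes exactly at $x_A$ and $x_B$. We have $K>0$ for $y<h(x)$, $K_y<0$ on the sonic curve $\Sigma=\{y=h(x)\}$, and $K_x(A)>0>K_x(B)$.
\item[(H2)] \emph{Linear uniqueness.} If $\na W\in L^2(\Omega)$ and $\int_\Omega\A\na W\cdot\na\phi=0$ for all $\phi\in C_0^\infty(\mathbb R^2)$, then $W$ is constant.
\end{itemize}
The sign of $K_y$ is the strict form of the Nikol'skii--Taganov monotonicity law \cite{NT}. Assumption (H2) is a uniqueness property of the kind established in \cite{M1,Cook}. In Section \ref{S43} we prove it for weak pockets and give explicit flows satisfying both assumptions.

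Given $f\in C_0^\infty(\Gamma)$, choose $\Xi\in C_0^\infty(\mathbb R^2;\mathbb R^2)$ with $\supp\Xi\cap\pa\Omega\subset\Gamma$ and $\Xi\cdot n=f$ on $\Gamma$. For small $\eps\ge0$ put
\[
\Theta=\mathrm{id}+\eps\Xi,\qquad \Omega_\eps=\Theta(\Omega),\qquad \Gamma_\eps=\Theta(\Gamma).
\]
We extend $U_0$ across $\Gamma$ as a smooth curl-free field.

\begin{defn}
A \emph{flow} in $\Omega_\eps$ is a field $U$ such that $U-U_0$ is a gradient in $L^2\cap L^\infty(\Omega_\eps)$ and
\[
\int_{\Omega_\eps}F(U)\cdot\na\phi=\int_\Omega F(U_0)\cdot\na\phi,\qquad\forall\ \phi\in C_0^\infty(\mathbb R^2).
\]
We write $\delta=\|U-U_0\|_{L^\infty}$, which will always be small. The \emph{drag} of $U$ is
\[
\D=\sup\Big\{\int_{\Omega_\eps}T(U):\na X\ \Big|\ X\in C_0^1(\Omega_\eps\cup\Gamma_\eps),\ X\cdot n=0\text{ on }\Gamma_\eps,\ |X|\le1\Big\}.
\]
\end{defn}

So $U$ slips along the new wall, and it has the same far field, circulation and remaining boundary flux as $U_0$. The number $\D\in[0,\infty]$ is the total amount of momentum that $U$ fails to conserve.

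To interpret $\D$, suppose that $U\in BV_{\rm loc}(\Omega_\eps\cup\Gamma_\eps)$. Let $J$ be the jump set, and orient its unit normal $\nu$ so that the mass flux $\mathfrak j=F(U_\pm)\cdot\nu$ is positive. The tangential velocity is continuous across $J$, and the chain rule gives
\begin{equation}\label{mu}
-\int T(U):\na X=\int X\cdot\nu\,d\mu,\qquad \mu=\big(\mathfrak j\,[U\cdot\nu]+[P]\big)\mathcal H^1|_J .
\end{equation}
Such a flow is \emph{admissible} if its shocks are compressive, that is, $[U\cdot\nu]<0$. With $t_\pm=U_\pm\cdot\nu$, the density of $\mu$ is $\int_{t_+}^{t_-}(\rho t-\mathfrak j)\,dt$, where $t$ is the normal velocity. The function $\rho t$ equals $\mathfrak j$ at both ends and is strictly concave near its maximum $t=c$. Hence, for admissible flows,
\[
\mu\ge0,\qquad \D=\mu(\Omega_\eps)\simeq\int_J|[U]|^3\,d\mathcal H^1 .
\]
This is the usual measure of wave drag. It is comparable to the entropy that shocks of the same strength produce in a real gas.

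\subsection{Statement of main results}

Let $\F$ be the space of those $f\in C_0^\infty(\Gamma)$ for which the linearized problem
\begin{equation}\label{lin}
\int_\Omega\A\na W\cdot\na\phi=-\int_\Gamma fF(U_0)\cdot\na\phi\,ds,\qquad\forall\ \phi\in C_0^\infty(\mathbb R^2),
\end{equation}
has a solution with $\na W\in L^2(\Omega)$. For a compact arc $I\subset\Gamma$, let $C_0^\infty(I)$ be the Fr\'echet space of smooth functions supported in $I$.

\begin{thm}\label{T1}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[\rm(i)] For every arc $I$, the subspace $\F\cap C_0^\infty(I)$ is closed and has infinite codimension in $C_0^\infty(I)$. In particular, its complement is open and dense.
\item[\rm(ii)] Let $f\notin\F$ and $\beta>\frac85$. There is $\delta_0>0$ such that every flow with $0<\eps\le\delta_0$ and $\delta\le\delta_0$ satisfies
\[
\D\ge\eps^\beta .
\]
\item[\rm(iii)] For every $f$ there are $\delta_0,C>0$ such that every flow with $\eps,\delta\le\delta_0$ satisfies
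\[
\|U-U_0\|_{L^2}^2\le C(\D+\eps^2).
\]
\end{itemize}
\end{thm}

No regularity and no entropy condition are required of $U$ here. An isentropic irrotational weak solution of the Euler system has $\D=0$, so part (ii) excludes all such solutions near $U_0$, whether smooth or not.

\begin{thm}\label{T2}
Assume {\rm(H1)} and {\rm(H2)}, and fix $f$. Let $U_j$ be admissible flows with $\eps_j\to0$, $\delta_j\to0$, $\D_j>0$ and $\eps_j^2/\D_j\to0$. (The last two conditions are automatic if $f\notin\F$ and $\eps_j>0$.) Then the probability measures
\[
\frac{\mu_j}{\D_j}\qquad\text{and}\qquad\frac{|U_j-U_0|^2}{\|U_j-U_0\|^2_{L^2}}
\]
converge to the Dirac mass at the rear sonic point $B$. Moreover,
\begin{equation}\label{law}
\lim_{j\to\infty}\frac{\D_j}{\|U_j-U_0\|_{L^2}^2}=\rho_0(B)\,\Big|\frac{\pa M(U_0)}{\pa s}(B)\Big|,
\end{equation}
where $s$ is arclength along the wall.
\end{thm}

In particular, for generic $f$, admissible flows cannot approach $U_0$ in $L^2$ faster than $\eps^{4/5+o(1)}$.

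\section{A priori estimates for flows with shocks}\label{S3}

\subsection{Reduction to a fixed domain}

Fix a bounded connected Lipschitz neighborhood $O$ of $S$ in $\Omega\cup\Gamma$ whose closure lies in the $(x,y)$ chart. Fix $\zeta\in C_0^\infty(O)$ with $\zeta=1$ on a neighborhood $O_1$ of $S$ and $\zeta_y=0$ on $y=0$. Integrals written in the chart are taken with respect to $dx\,dy$, and $\|\cdot\|$ is the $L^2$ norm.

For a flow $U$, define $w$ on $\Omega$ by $U_0+\na w=D\Theta^\top\,U\circ\Theta$ and $\int_Ow=0$. Put
\[
m=\eps+\|w\|_{L^2(O)},\qquad \E=\int_\Omega|\na w|^2 .
\]
Then $|\na w|+m\le C(\delta+\eps)$, and $\|U-U_0\|=(1+O(\eps))\E^{1/2}+O(\eps)$. Pulling back the equation and expanding it, we get
\begin{equation}\label{eq}
\int_\Omega(\A\na w+\eps H+G)\cdot\na\phi=0,\qquad |G|\le C\big(|\na w|^2+\eps^2\mathbf 1_{\supp\Xi}\big).
\end{equation}
Here $H$ is a fixed smooth field with compact support in $\Omega\cup\Gamma$. Differentiating $\int_{\Omega_\eps}F(U_0)\cdot\na(\phi\circ\Theta^{-1})$ at $\eps=0$, before and after the pull-back, shows that
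\begin{equation}\label{H}
\int_\Omega\big(\A\na(\Xi\cdot U_0)+H\big)\cdot\na\phi=\int_\Gamma fF(U_0)\cdot\na\phi\,ds .
\end{equation}
In the chart the area element is $dx\,dy/(\rho_0q_0^2)$, and $\int\A\na w\cdot\na\phi$ becomes $\int(-Kw_x\phi_x+aw_y\phi_y)$. The linearized operator is therefore
\[
Lw=(Kw_x)_x-(aw_y)_y .
\]

\begin{lem}\label{ell}
Let $O'\subset O$ be a neighborhood of $S$. If $\delta+\eps$ is small, depending on $O'$, then $\|\na w\|_{L^2(\Omega\setminus O')}\le C_{O'}m$.
\end{lem}
\begin{proof}
By truncation and a logarithmic cutoff at infinity, \eqref{eq} holds for every $\phi$ with $\na\phi\in L^2(\Omega)$. Take $\phi=\zeta_1^2w$, where $\zeta_1=0$ near $S$ and $\zeta_1=1$ outside $O'$. On $\supp\zeta_1$ the matrix $\A$ is uniformly positive. Also $|G|\le C(\delta+\eps)|\na w|+C\eps^2\mathbf 1_{\supp\Xi}$. The claim follows from Young's inequality.
\end{proof}

\subsection{The multiplier}

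Let $b,g,d$ be smooth functions with $g=0$ on $y=0$. Put $e=\frac12(g_y-b_x)-d$ and
\begin{align*}
Q(p)={}&\big[\tfrac12(bK_x+gK_y)+eK\big]p_1^2+(ab_y-Kg_x)p_1p_2\\
&+\big[(g_y-b_x-e)a-\tfrac12(ba_x+ga_y)\big]p_2^2 .
\end{align*}
Suppose that $b,g,d$ have compact support in $O$, and that $u\in H^1$ solves $Lu=R\in L^2$ with $u_y=0$ on $y=0$. Integration by parts gives
\begin{equation}\label{id}
\int Q(\na u)=\int R\,(bu_x+gu_y+du)+\int u\,(Kd_xu_x-ad_yu_y).
\end{equation}
To justify it, divide the equation by $a$, mollify in $x$, and use Friedrichs' commutator lemma.

We use two choices of $b$, with a large parameter $\Lambda$:
\begin{itemize}
\item[(I)] $b=-\sinh\Lambda(x-x_1)$ and $E=\cosh\Lambda(x-x_1)$, where $x_A<x_1<x_B$;
\item[(II)] $b=E=\exp(-\Lambda x)$.
\end{itemize}
In both cases $b_x=-\Lambda E$, $|b|\le E$ and $|E_x|\le\Lambda E$.

\begin{lem}\label{mult}
Let $0\le\tau<\frac12$, and let $r>0$ be small. There are constants $c_0,C>0$ and a function $0\le\chi\in C_0^\infty(\{y>0\})$ with $\chi^2|K|\le a/16$, all independent of $\Lambda$, with the following property. For $g=-E\chi$ and all large $\Lambda$, there is a smooth $d$ such that
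\begin{equation}\label{pos}
Q(p)\ge\tau|bK_x|p_1^2+c_0E\big[(1+\Lambda|K|)p_1^2+\Lambda p_2^2\big].
\end{equation}
This holds on $O$ in case {\rm(I)} and on $O\cap\{x\le x_B-r\}$ in case {\rm(II)}. In case {\rm(II)} we also have $Q(p)\ge-CE|p|^2$ on $O$.
\end{lem}
\begin{proof}
For small $r$ we have $K_x>0$ on $\Sigma\cap\{x\le x_A+r\}$ and $K_x<0$ on $\Sigma\cap\{x\ge x_B-r\}$. In case (I) we also require $x_A+2r<x_1<x_B-2r$. The middle arc $\Sigma'=\Sigma\cap\{x_A+r\le x\le x_B-r\}$ is compact in $y>0$.

Choose a constant $C_0$ with $\frac12C_0|K_y|\ge|K_x|+1$ on $\Sigma$. Take $0\le\chi\le C_0$ equal to $C_0$ near $\Sigma'$, and supported so close to $\Sigma'$ that $K_y<0$ and $\chi^2|K|\le a/16$ on its support. Put
\[
Y=E^{-1}\big(\tfrac12bK_x-\tau|bK_x|\big)-\tfrac12\chi K_y .
\]
Near $\Sigma'$ we have $Y\ge\frac12$. Near the front arc, $b/E\ge\frac12$ for large $\Lambda$, so $Y\ge\frac12(\frac12-\tau)K_x$. In case (I) the same argument works near the rear arc, where $b$ and $K_x$ are both negative. Hence there is $c_1>0$, independent of $\Lambda$, such that $Y\ge c_1$ wherever $|K|\le c_1$ in the set named in the lemma. Everywhere, $Y\ge-C$.

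Define $d$ by requiring $e=\frac12\Lambda E\,K(K^2+\Lambda^{-4})^{-1/2}$. Then $|e|\le\frac12\Lambda E$ and $eK\ge\frac12\Lambda E(|K|-\Lambda^{-2})$. The cross term satisfies
\[
|Kg_xp_1p_2|\le\Lambda E\big(\tfrac18|K|p_1^2+2\chi^2|K|p_2^2\big)+CE(|K|p_1^2+p_2^2).
\]
Therefore
\[
Q(p)-\tau|bK_x|p_1^2\ge E\Big[Y+\big(\tfrac38\Lambda-C\big)|K|-\frac1{2\Lambda}\Big]p_1^2+E\big[\tfrac38a\Lambda-C\big]p_2^2 .
\]
The assertions follow for large $\Lambda$.
\end{proof}

\subsection{The drag controls the energy}

The next lemma is the analogue of \eqref{id} for weak solutions.

\begin{lem}\label{rel}
Let $b,g,d$ have compact support in $O$, with $g=0$ on $y=0$. Let $X$ be the image under $\Theta$ of the vector field $b\pa_x+g\pa_y$. Then every flow satisfies
\begin{equation}\label{relid}
\Big|\int Q(\na w)-\int_{\Omega_\eps}T(U):\na X\Big|\le C\big[(\delta+\eps)\E+m\E^{1/2}+m^2\big],
\end{equation}
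where $C$ depends on the multiplier.
\end{lem}
\begin{proof}
In the chart, the integral $\int P(U)$ becomes $\int\mathcal L(x,y,\na w)$, where
\[
\mathcal L(x,y,p)=\mathcal L(x,y,0)+\ell\cdot p+\tfrac12(Kp_1^2-ap_2^2)+\mathcal L_3 .
\]
Here $\ell=(-1,0)+O(\eps)$ in $C^1$, and
\[
|\mathcal L_3|+|\na_{x,y}\mathcal L_3|+|p||\na_p\mathcal L_3|\le C(|p|+\eps)|p|^2 .
\]
Equation \eqref{eq} says that $\int\mathcal L_p\cdot\na\phi=0$ for $\phi$ supported in $O$.

Compose the full potential $x+w$ with the flow of $b\pa_x+g\pa_y$, which preserves the wall, and differentiate $\int P$. Doing this in both sets of coordinates yields
\[
-\int T(U):\na X=\int\Big\{\mathcal L_p\cdot(\na b+w_x\na b+w_y\na g)-(b_x+g_y)\mathcal L-(b\pa_x+g\pa_y)\mathcal L\Big\},
\]
where the last derivatives are taken at fixed $p$. The term $\int\mathcal L_p\cdot\na b$ vanishes by the equation. We insert the four parts of $\mathcal L$ into the remaining terms.

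The first part contributes zero. The linear part contributes
\[
-\int(\dv\ell)(bw_x+gw_y)+\int_{y=0}(\ell_2b)_x\,w\,dx=O\big(\eps\|w\|_{H^1(O)}\big),
\]
as one checks first for smooth $w$. The quadratic part contributes $-\int Q(\na w)$ with $d=0$. The last part contributes $O((\delta+\eps)\E)$.

Finally, the equation with $\phi=dw$ shows that $\int d(Kw_x^2-aw_y^2)$ is bounded by the right side of \eqref{relid}. This accounts for the terms of $Q$ that contain $d$.
\end{proof}

\begin{prop}\label{en}
If $\delta+\eps$ is small, then $\E\le C(\D+m^2)$.
\end{prop}
\begin{proof}
Take the multiplier (I) with $\tau=0$ and a fixed large $\Lambda$, and use $(\zeta b,\zeta g,\zeta d)$ in Lemma \ref{rel}. The form $Q$ is positive definite on $O_1$. Outside $O_1$ the energy is $O(m^2)$ by Lemma \ref{ell}. Since $|\int T(U):\na X|\le C\D$, the claim follows after absorbing the right side of \eqref{relid}.
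\end{proof}

\section{The linearized problem}\label{S4}

\subsection{An estimate below the energy level}

Let $D=-i\pa_x$ and $\langle D\rangle=(1+D^2)^{1/2}$. For $0\le\tau<\frac12$ and $0<\lambda\le1$, put
\[
N=N_\lambda=(1+\lambda^2D^2)^{-\tau/2}.
\]
We say that $u$ solves the Neumann problem $Lu=R$ if $\int u\,L\phi=\langle R,\phi\rangle$ for all smooth $\phi$ with $\phi_y=0$ on $y=0$.

\begin{lem}\label{frac}
Let $u\in L^2$ be supported in a fixed compact subset of $O$ and solve the Neumann problem $Lu=R$.
\begin{itemize}
\item[\rm(a)] If $\na u,R\in L^2$, then, with the weight $E$ of case {\rm(I)} and $C$ independent of large $\Lambda$,
\[
\int E|\na u|^2\le C\int ER^2+C_\Lambda\|u\|^2 .
\]
\item[\rm(b)] If $N\na u,NR\in L^2$, then, with $C$ independent of $\lambda$,
\[
\|N\na u\|\le C(\|NR\|+\|u\|).
\]
\end{itemize}
\end{lem}
\begin{proof}
Part (a) follows from \eqref{id} and \eqref{pos}, after cutting off the multiplier outside $\supp u$.

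For (b), extend $K$ and $a>0$ smoothly to the half-plane, constant far away, and write
\begin{equation}\label{norm}
a^{-1}L=\hat K\pa_x^2-\pa_y^2+a_1\pa_x+a_2\pa_y,\qquad \hat K=K/a .
\end{equation}
The symbol of $N$ satisfies $|N^{(i)}(\xi)|\le C_iN(\xi)\langle\xi\rangle^{-i}$, uniformly in $\lambda$. For a smooth coefficient $\alpha$, Taylor's formula on the Fourier side therefore gives
\[
N\alpha N^{-1}=\alpha-i\alpha_x\,(N'/N)(D)+(\text{an operator of order }-2\text{ in }x),
\]
with uniform bounds. Put
\[
v=Nu,\qquad \sigma(\xi)=\xi N'(\xi)/N(\xi)\in[-\tau,0],\qquad l=\|v\|+\|\langle D\rangle^{-1}v_y\| .
\]
Applying $N$ to the equation in the form \eqref{norm}, we obtain the Neumann problem
\begin{equation}\label{veq}
Lv=-\Big(K_x-\frac{Ka_x}a\Big)\sigma(D)v_x+\tilde R,\qquad\|\tilde R\|\le C(\|NR\|+l).
\end{equation}
The same expansion shows that $\na v$ has norm $O(l)$ outside any fixed neighborhood of $\supp u$.

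We apply \eqref{id} to $v$ with the multiplier (I), cut off outside a neighborhood of $\supp u\cup S$. Only the term with $\sigma(D)$ needs attention. For a smooth positive weight $\omega$ that is constant far away, the commutator $[\omega,\sigma(D)]$ has order $-1$. Hence
\[
\|\omega\sigma(D)v_x\|\le\tau\|\omega v_x\|+C_\omega\|v\| .
\]
We use this twice. For the product with $bv_x$, we take $\omega^2$ on $O$ between $|bK_x|+CE|K|$ and the same quantity plus $c_0E/4$. For the product with $gv_y$, we take $\omega^2=E$ on $O$. The contribution of the $\sigma(D)$ term is then at most
\[
\int_O\Big[\big(\tau|bK_x|+CE|K|+\tfrac12c_0E\big)v_x^2+CEv_y^2\Big]+C_\Lambda\,l\,(\|\na v\|+l),
\]
with $C$ independent of $\Lambda$. For a fixed large $\Lambda$, the integral is absorbed by \eqref{pos}. Thus $\|\na v\|\le C(\|NR\|+l)$.

It remains to estimate $l$. Solving \eqref{veq} for $v_{yy}$, we find
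\[
\|\langle D\rangle^{-1}v_y\|^2=-\int v\,\langle D\rangle^{-2}v_{yy}\le C\|v\|\big(\|v\|+\|\na v\|+\|NR\|\big).
\]
Since $\|v\|\le\|u\|$, part (b) follows.
\end{proof}

\subsection{The exceptional perturbations}

Fix an arc $I$. Choose a bounded Lipschitz domain $\Omega_1$, with closure in $\Omega\cup\Gamma$, that contains the interior of $O$ and a one-sided neighborhood of $I$. We choose it so that $\Omega_1\setminus S$ is connected. Let $\mathcal R$ be the space of $R\in L^2(\Omega_1)$ for which
\begin{equation}\label{src}
\int_\Omega\A\na W\cdot\na\phi=\int_{\Omega_1}R\phi,\qquad\forall\ \phi\in C_0^\infty(\mathbb R^2),
\end{equation}
has a solution with $\na W\in L^2(\Omega)$. We normalize $W$ to have mean zero on $\Omega_1$.

\begin{lem}\label{glob}
Solutions of \eqref{src} satisfy $\|\na W\|\le C\|R\|$. Hence $\mathcal R$ is closed, and the map $R\mapsto W$ is compact from $\mathcal R$ to $L^2(\Omega_1)$.
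\end{lem}
\begin{proof}
The argument of Lemma \ref{ell}, together with Lemma \ref{frac}(a) for $\zeta W$, gives $\|\na W\|\le C(\|R\|+\|W\|_{L^2(\Omega_1)})$. The last term is removed by Rellich's theorem and (H2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(i)}]
\textbf{Step 1: closedness.} On the wall we have $\A n=\rho_0n$, so \eqref{lin} prescribes $\pa_nW$. Let $\phi_f$ be a smooth function supported near $I$ with this normal derivative, depending linearly and continuously on $f$. Put $R_f=\dv(\A\na\phi_f)$. Then $f\in\F$ if and only if $R_f\in\mathcal R$. Hence $\F\cap C_0^\infty(I)$ is closed.

To prove infinite codimension we may shrink $I$. So we may assume that $I$ is either strictly supersonic or strictly subsonic.

\medskip\noindent\textbf{Step 2: supersonic arcs.} Let $I=\{|x-x_0|\le r\}$ with $r$ small. The boundary condition is $aW_y=-(\rho_0q_0f)_x$. We allow complex values, fix $0\ne\varpi\in C_0^\infty(I)$, and define $f_k$ by $\rho_0q_0f_k=k^{-1}\varpi\exp(ikx)$.

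Following Lax \cite{Lax}, we construct two waves with these boundary data, one travelling downstream and one upstream. Near $I$, solve
\begin{gather*}
\Phi^\pm_y=\mp\sqrt{K/a}\;\Phi^\pm_x,\qquad \Phi^\pm(x,0)=x,\\
2K\Phi^\pm_x\alpha^\pm_x-2a\Phi^\pm_y\alpha^\pm_y+\alpha^\pm L\Phi^\pm=0,\qquad\alpha^\pm(x,0)=\pm\varpi/\sqrt{aK}.
\end{gather*}
Let $\zeta^\pm(x)$ equal $1$ for $\pm(x-x_0)\le3r$ and $0$ for $\pm(x-x_0)\ge4r$. Let $\zeta_0$ be a cutoff equal to $1$ near $0$. Set
\[
V_k^\pm=k^{-1}\zeta^\pm\alpha^\pm\exp(ik\Phi^\pm)+k^{-1}y\,\zeta_0(ky)\,\varpi^\pm(x)\exp(ikx).
\]
The functions $\varpi^\pm\in C_0^\infty(I)$, independent of $k$, are chosen so that the boundary condition for $f_k$ holds exactly. For small $r$, the waves are supported in $\{K>0\}$. The functions $LV_k^\pm$ are bounded in $L^2$ and tend weakly to zero. They tend strongly to zero outside the slabs $3r\le\pm(x-x_0)\le4r$.

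Suppose that $\F\cap C_0^\infty(I)$ has finite codimension $n_0$. For each $k$ there is then a combination $\sum_{i=1}^{n_0+1}c_if_{ik}\in\F$ with $\sum|c_i|^2=1$. Let $W$ be the corresponding solution of \eqref{lin}, and put $V^\pm=\sum c_iV^\pm_{ik}$.

The differences $W-V^\pm$ solve \eqref{src} with sources that tend weakly to zero. By Lemma \ref{glob}, after normalization they tend to zero in $L^2(\Omega_1)$. By the elliptic estimate, their gradients tend to zero away from $S$. Now apply Lemma \ref{frac}(a) to their products with $\zeta$, taking $x_1=x_0\pm\frac72r$. This gives
\[
\limsup_{k\to\infty}\int_{O_1\cap\{|x-x_0|\le r\}}|\na(W-V^\pm)|^2\le C\,\frac{\cosh(\Lambda r/2)}{\cosh(5\Lambda r/2)} .
\]
Letting $\Lambda\to\infty$, we conclude that $\na(V^+-V^-)\to0$ in $L^2(\{|x-x_0|\le r\})$.

On the other hand, the differences of the phases $i\Phi^\pm$, $1\le i\le n_0+1$, have no critical points. So all cross terms in the squared norm tend to zero, and that norm tends to
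\[
\sum_\pm\int_{|x-x_0|\le r}|\alpha^\pm\na\Phi^\pm|^2>0 .
\]
This is a contradiction. By Step 1, it also follows that $\mathcal R$ has infinite codimension in $L^2(\Omega_1)$, for every choice of $\Omega_1$.

\medskip\noindent\textbf{Step 3: subsonic arcs.} By unique continuation, $U_0$ does not vanish on a whole arc, so we may assume that $U_0\ne0$ on $I$. Each $Z$ in the infinite-dimensional space $\mathcal R^\perp$ is a distributional solution of the homogeneous Neumann problem in $\Omega_1$. By elliptic regularity, it is smooth up to $\Gamma$ away from $S$. Green's formula gives
\[
\int ZR_f=-\int_IfF(U_0)\cdot\na Z\,ds .
\]
These functionals of $f$ vanish on $\F$. If $\F\cap C_0^\infty(I)$ had finite codimension, there would be a nonzero $Z\in\mathcal R^\perp$ that vanishes on $I$. Since also $\pa_nZ=0$ on $I$, unique continuation would give $\supp Z\subset S$. We show that this forces $Z=0$.

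Let $R$ be smooth, with compact support in the interior of $S$. We solve $Lu=R$ in $\{K>0\}$ with $y$ as time and $u=0$ for small $y$. Near $\Sigma$, along either characteristic,
\[
\frac{dK}{dy}=K_y\pm K_x\sqrt{K/a}<0 .
\]
So backward characteristics stay in $\{K>0\}$, and a smooth solution exists there.

Multiply the equation, in the form \eqref{norm}, by $-2\exp(-\Lambda y)u_y$, and integrate over $\{K>\kappa\}$. For small $\kappa$ the boundary $\{K=\kappa\}$ is spacelike, so the boundary term is nonnegative. The interior term is
\[
\exp(-\Lambda y)\big[(\Lambda\hat K-\hat K_y)u_x^2+\Lambda u_y^2+O(|u_y||\na u|)\big].
\]
It is positive definite for large $\Lambda$, uniformly in $\kappa$, because $\hat K_y<0$ on $\Sigma$. Hence $\na u\in L^2(S)$. The same estimate applied to $u_x$, and then the equation, give $u\in H^2(S)$.

Extend $u$ across $\Sigma$ to an $H^2$ function with compact support in $O\cap\{y>0\}$. Then $0=\int ZLu=\int_SZR$. Since $R$ is arbitrary, $Z=0$.
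\end{proof}

\subsection{Weak pockets and an explicit example}\label{S43}

\begin{prop}\label{weak}
Assume {\rm(H1)}. Suppose that the chart contains $\Pi=\{|x|<r_0,\ 0\le y<r_0\}\supset S$, that $K_x(0,0)=0$, and that on $\Pi$
\[
K_y\le-c_1,\qquad K_{xx}\le-c_1,\qquad a\ge c_1,\qquad \|K\|_{C^2}+\|a\|_{C^1}\le1/c_1 .
\]
If $K(0,0)>0$ is small enough, depending only on $c_1$ and $r_0$, then {\rm(H2)} holds.
\end{prop}
\begin{proof}
Let $W$ be as in (H2). Write $K=K_+-K_-$ and $e_0=\int K_+W_x^2$. Testing the equation with $W$ gives
\begin{equation}\label{e0}
\int_\Pi(K_-W_x^2+aW_y^2)+\int_{\Omega\setminus\Pi}\A\na W\cdot\na W=e_0 .
\end{equation}
Let $\zeta_0$ equal $1$ on $[-\frac12,\frac12]$, with support in $(-1,1)$ and $0\le\zeta_0\le1$. Put $\zeta_r=\zeta_0(x/r)\zeta_0(y/r^{2/3})$. We use \eqref{id} with
\[
b=-\zeta_rx,\qquad g=-(1-\theta)\zeta_ry,\qquad d=0 .
\]
Apart from the terms containing $\na\zeta_r$, the form $2Q$ is $\zeta_r$ times
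\[
\big[-xK_x-(1-\theta)yK_y+\theta K\big]p_1^2+\big[\theta a+xa_x+(1-\theta)ya_y\big]p_2^2 .
\]
We have $-xK_x\ge c_1x^2-C|x|y$ and $K\ge-C(x^2+y)$. So for a small fixed $\theta>0$ and all $r$ up to some $r_1>0$, this form is at least $\theta K_+p_1^2$.

If $K(0,0)\ll r^2$, the shell $\supp\na\zeta_r$ lies in $\{K<0\}$. On that shell $|K|\le Cr^{2/3}$, and $|K|\ge r^{2/3}/C$ where $\pa_y\zeta_r\ne0$. Since $|b_y|\le Cr^{1/3}$ and $|g_x|\le Cr^{-1/3}$, the terms containing $\na\zeta_r$ are bounded by $C(K_-p_1^2+ap_2^2)$. Therefore
\[
e_0\le C\int_{\supp\na\zeta_r}(K_-W_x^2+aW_y^2).
\]
The shells for $r=8^{-i}r_1$, $1\le i\le n_1$, are disjoint. Summing over them and using \eqref{e0}, we get $n_1e_0\le Ce_0$. If $K(0,0)$ is small, we can take $n_1>C$. Then $e_0=0$, and \eqref{e0} shows that $W$ is constant.
\end{proof}

Ringleb's flow \cite{Ri} provides examples. Its potential $\varphi$, stream function $\psi$ and flow angle $\vartheta$ satisfy $\varphi=\cos\vartheta/(\rho q)$ and $\psi=\sin\vartheta/q$. Thus
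\[
q^{-2}=\psi^2+\rho(q)^2\varphi^2 .
\]
Let $c_*$ be the sonic speed. Near $(\varphi,\psi)=(0,1/c_*)$ this relation defines a smooth function $q$, even in $\varphi$, with $q_\psi<0$ and $q_{\varphi\varphi}<0$. Let $\Omega$ be the curved duct $\{|\varphi|<r_0,\ \psi_1<\psi<\psi_1+r_0\}$, with $r_0$ small. For $\psi_1$ slightly less than $1/c_*$, (H1) holds, and Proposition \ref{weak} gives (H2).

\section{Size of the drag and location of the shocks}\label{S5}

\subsection{Linearization of flows with small drag}

\begin{prop}\label{blow}
Let $\frac85<\beta<2$. Consider a sequence of flows with $\eps,\delta\to0$, $m>0$ and $\D\le m^\beta$. Then $f\in\F$, and along a subsequence $\eps/m$ has a positive limit.
\end{prop}
\begin{proof}
We have $m\to0$. By Proposition \ref{en},
\begin{equation}\label{small}
\E+\|G\|_{L^1(\Omega)}\le Cm^\beta .
\end{equation}
The difficulty is that $\na w/m$ need not be bounded in $L^2$. We correct $w$ by a term of size $o(m)$ so that Lemma \ref{frac}(b) applies. Set
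\[
\tau=\frac4\beta-2\in\Big(0,\frac12\Big),\qquad k=m^{-\beta/4},\qquad N=N_1=\langle D\rangle^{-\tau}.
\]
These choices give
\begin{equation}\label{bal}
k^{-\tau}m^{\beta/2}=k^{2-\tau}m^\beta=m .
\end{equation}

\noindent\textbf{Step I: localization and smoothing in $x$.} Choose a fixed smooth function $w_0$ such that $\eps w_0$ carries the boundary flux due to $\eps H$ in \eqref{eq}. Put $u=\zeta(w-\eps w_0)$. By Lemma \ref{ell} and \eqref{small},
\begin{equation}\label{ueq}
Lu=R_1+G_0+\dv G_1,\qquad\|R_1\|\le Cm,\qquad\|G_0\|_{L^1}+\|G_1\|_{L^1}\le Cm^\beta .
\end{equation}
Here and below, an equation with a divergence on the right is understood with its natural boundary condition: the total flux through $y=0$ vanishes.

Let $\eta_k(t)=k\eta(kt)$ be an even mollifier, and let $\mathcal J$ denote convolution with $\eta_k$ in $x$. For a smooth coefficient $\alpha$, the operators $k[\alpha,\mathcal J]$ and $\pa_x[\alpha,\mathcal J]$ are uniformly bounded on $L^2$. We have
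\[
[\hat K,\mathcal J]u_{xx}=\pa_x[\hat K,\mathcal J]u_x-[\hat K_x,\mathcal J]u_x .
\]
This function is bounded by $C\|u_x\|$ in $L^2$, and by $Ck^{-1}\|u_x\|$ in $L^2_yH^{-1}_x$. By interpolation,
\[
\|N[\hat K,\mathcal J]u_{xx}\|\le Ck^{-\tau}\|u_x\|\le Cm .
\]
The commutators with the first-order terms of \eqref{norm} are smaller.

Now divide \eqref{ueq} by $a$, apply $\mathcal J$, and multiply by $a$. We obtain
\begin{equation}\label{Ju}
L\mathcal Ju=R_2+G_2+\pa_yG_3,\qquad\|NR_2\|\le Cm .
\end{equation}
Here $G_3$ is the mollification of an $L^1$ function of norm $O(m^\beta)$, times a smooth coefficient. The function $G_2$ is a sum of such terms and their first $x$-derivatives. Young's inequality gives, for $i\le2$ and $1\le p\le2$,
\begin{equation}\label{G}
k^{-1}\|\pa_x^iG_2\|_{L^1_yL^p_x}+\|\pa_x^iG_3\|_{L^1_yL^p_x}\le Ck^{i+1-1/p}m^\beta .
\end{equation}

\noindent\textbf{Step II: removal of the part that is rough in $y$.} In this step $*$ denotes convolution in $y$. Let $\kappa_k$ be the odd function with $\kappa_k'=(\text{Dirac mass at }0)-\eta_k$ and support in $|y|\le1/k$. It is bounded by $1$.

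Extend $G_2$ evenly in $y$, so that $G_2=\eta_k*G_2+\pa_y(\kappa_k*G_2)$. Define
\[
\Psi=\frac{G_3+\kappa_k*G_2}a\ \ \text{(extended oddly)},\qquad u_1=-\kappa_k*\Psi,\qquad\bar u=\mathcal Ju-u_1 .
\]
Then $\Psi$ satisfies the same bounds as $G_3$, and $\pa_yu_1=-\Psi+\eta_k*\Psi$. Both $\kappa_k*G_2$ and $\eta_k*\Psi$ vanish on $y=0$. Hence, by \eqref{Ju}, the function $\bar u\in H^1$ solves the Neumann problem
\[
L\bar u=R_2+\eta_k*G_2+\pa_y(a\,\eta_k*\Psi)-(K\pa_xu_1)_x .
\]

The $L^2(\mathbb R)$ norms of $\kappa_k$, $\eta_k$ and $\eta_k'$ are of order $k^{-1/2}$, $k^{1/2}$ and $k^{3/2}$. Take $1/p=\frac12+\tau$ in \eqref{G}. Then each of the last three terms has norm at most $Ck^{2-\tau}m^\beta=Cm$ in $L^2_yL^p_x$. By the Sobolev inequality, $N$ maps $L^p(\mathbb R)$ to $L^2(\mathbb R)$. Therefore $\|NL\bar u\|\le Cm$.

Taking $p=2$ in \eqref{G} gives $\|u_1\|\le Cm^\beta$. Thus
\[
\|\bar u-u\|\le C\big(k^{-1}m^{\beta/2}+m^\beta\big)=o(m).
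\]
Lemma \ref{frac}(b) now yields $\|N\na\bar u\|\le Cm$.

\medskip\noindent\textbf{Step III: the limit.} Since $\tau<1$, the last bound makes $\bar u/m$ precompact in $L^2$, and hence $u/m$ as well. Away from $S$, Lemma \ref{ell} bounds $\na w/m$ in $L^2$. Along a subsequence, then, $\eps/m\to t$ and $w/m\to W$, strongly in $L^2(O)$ and weakly in $H^1_{\rm loc}$ away from $S$. In particular,
\begin{equation}\label{one}
t+\|W\|_{L^2(O)}=1,\qquad\int_OW=0 .
\end{equation}

Put $u_\infty=\zeta(W-tw_0)$. It satisfies $N_1\na u_\infty\in L^2$. Since $m^\beta=o(m)$, \eqref{ueq} shows that $u_\infty$ solves a Neumann problem with right side in $L^2$. Applying Lemma \ref{frac}(b) with $N_\lambda$ and letting $\lambda\to0$, we get $\na u_\infty\in L^2$. So $\na W\in L^2(\Omega)$.

We can now pass to the limit in \eqref{eq}, first for test functions with $\phi_y=0$ on the wall near $S$, and then for all $\phi$ by density. This gives
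\[
\int_\Omega(\A\na W+tH)\cdot\na\phi=0 .
\]
If $t=0$, then $W$ is constant by (H2), contrary to \eqref{one}. Hence $t>0$. By \eqref{H}, the function $W/t-\Xi\cdot U_0$ solves \eqref{lin}, and so $f\in\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(ii)} and {\rm(iii)}]
We may assume that $\beta<2$. If (ii) failed, there would be flows with $\eps,\delta\to0$ and $\D<\eps^\beta\le m^\beta$. Proposition \ref{blow} would then give $f\in\F$.

For (iii), by Proposition \ref{en} it suffices to prove $m^2\le C(\D+\eps^2)$. If this failed, there would be flows with $\eps,\delta\to0$ and $\D+\eps^2=o(m^2)$. Then $\D\le m^{7/4}$ and $\eps/m\to0$, which contradicts Proposition \ref{blow}.
\end{proof}

\subsection{Contraction of the shocks to the rear sonic point}

\begin{proof}[Proof of Theorem \ref{T2}]
We drop the index $j$ and pull $\mu$ and $\nu$ back by $\Theta$.

\medskip\noindent\textbf{Step I: the shock normals.} At a shock, $U_+-U_-$ is parallel to $\nu$, and $F(U_+)\cdot\nu=F(U_-)\cdot\nu$. By Rolle's theorem, $\nu\cdot DF(\tilde U)\nu=0$ for some state $\tilde U$ between $U_-$ and $U_+$. Since $\tilde U$ is within $\delta$ of $U_0$, all shocks lie in any given neighborhood of $S$ for large $j$. Write $\nu=\nu_1dx+\nu_2dy$. Then $|K\nu_1^2-a\nu_2^2|\le C(\delta+\eps)$, and therefore, uniformly on the shocks,
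\begin{equation}\label{cone}
\nu_1\ge1/C,\qquad|\nu_2|\le\big(\sqrt{K_+/a}+o(1)\big)\nu_1 .
\end{equation}

\noindent\textbf{Step II: the error terms.} We claim that $m^2=o(\D)$. Otherwise $\D\le Cm^2$ along a subsequence. Then $\D\le m^{7/4}$ and $\eps/m\to0$, which contradicts Proposition \ref{blow}.

Proposition \ref{en} now gives $\E\le C\D$. Lemma \ref{rel} with $(b,g,d)=(\zeta,0,0)$, together with \eqref{mu} and \eqref{cone}, gives $\D\le C(\E+m^2)$. Thus $\D\simeq\E$ and $m^2=o(\E)$. For each fixed multiplier, Lemma \ref{rel} becomes
\begin{equation}\label{lim}
\int Q(\na w)+\int(b\nu_1+g\nu_2)\,d\mu=o(\E).
\end{equation}
By Lemma \ref{ell}, the energy outside any neighborhood of $S$ is also $o(\E)$.

\medskip\noindent\textbf{Step III: concentration.} Use in \eqref{lim} the multiplier (II), multiplied by $\zeta$. Since $\chi^2|K|\le a/16$, \eqref{cone} gives $b\nu_1+g\nu_2\ge\frac12E\nu_1$ for large $j$. Admissibility enters here, through $\mu\ge0$. By Lemma \ref{mult},
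\[
\int_{O_1\cap\{x\le x_B-r\}}E|\na w|^2+\int E\,d\mu\le C\exp\big(-\Lambda(x_B-r)\big)\E+o(\E),
\]
with $C$ independent of $\Lambda$. Hence
\[
\limsup_{j\to\infty}\frac1\E\Big(\int_{O_1\cap\{x\le x_B-2r\}}|\na w|^2+\mu(\{x\le x_B-2r\})\Big)\le C\exp(-\Lambda r).
\]
Let $\Lambda\to\infty$. The sets $S\cap\{x\ge x_B-2r\}$ shrink to $B$ as $r\to0$, so $\mu/\D$ and $|\na w|^2/\E$ both converge to the Dirac mass at $B$. Since $\eps^2=o(\E)$, the same holds with $U-U_0$ in place of $\na w$.

\medskip\noindent\textbf{Step IV: the drag law.} Take $(b,g,d)=(0,0,\zeta)$ in \eqref{lim}. Since $K(B)=0$, Step III gives
\[
\int_{O_1}aw_y^2=\int_{O_1}Kw_x^2+o(\E)=o(\E).
\]
Next take $(b,g,d)=(\zeta,0,0)$. We find
\[
\int\nu_1\,d\mu=\tfrac12|K_x(B)|\int_{O_1}w_x^2+o(\E).
\]
By \eqref{cone}, $\nu_2$ is small near $B$. Since $|dx|=q_0$, the left side equals $\D/q_0(B)+o(\E)$. Moreover, $K_x(B)=2\pa_sM(U_0)/q_0$ at $B$. The form of the area element gives $\int_{O_1}w_x^2\,dx\,dy=\rho_0(B)\E+o(\E)$. Combining these relations proves \eqref{law}.
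\end{proof}

\begin{thebibliography}{99}\small
\bibitem{An} Y. Angelopoulos, Instability results for transonic flows past airfoils, arXiv:2109.13369.
\bibitem{Bers} L. Bers, \emph{Mathematical Aspects of Subsonic and Transonic Gas Dynamics}, Wiley, New York, 1958.
\bibitem{Bu} A. Busemann, The drag problem at high subsonic speeds, \emph{J. Aeronaut. Sci.} 16 (1949), 337--344.
\bibitem{Chen} G.-Q. Chen, Morawetz's contributions to the mathematical theory of transonic flows, shock waves, and partial differential equations of mixed type, \emph{Bull. Amer. Math. Soc.} 61 (2024), 161--171.
\bibitem{CGS} G.-Q. Chen, T. Giron and S. Schulz, The Morawetz problem for supersonic flow with cavitation, arXiv:2401.17524.
\bibitem{CSW} G.-Q. Chen, M. Slemrod and D. Wang, Vanishing viscosity method for transonic flow, \emph{Arch. Ration. Mech. Anal.} 189 (2008), 159--188.
\bibitem{Cook} L. P. Cook, A uniqueness proof for a transonic flow problem, \emph{Indiana Univ. Math. J.} 27 (1978), 51--71.
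\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, New York, 1948.
\bibitem{Da} C. M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Ration. Mech. Anal.} 70 (1979), 167--179.
\bibitem{Di} R. J. DiPerna, Uniqueness of solutions to hyperbolic conservation laws, \emph{Indiana Univ. Math. J.} 28 (1979), 137--188.
\bibitem{Fr} F. I. Frankl, On the formation of shock waves in subsonic flows with local supersonic velocities, \emph{Prikl. Mat. Mekh.} 11 (1947), 199--202.
\bibitem{GK} P. R. Garabedian and D. G. Korn, Analysis of transonic airfoils, \emph{Comm. Pure Appl. Math.} 24 (1971), 841--851.
\bibitem{Gu} G. Guderley, On the presence of shocks in mixed subsonic-supersonic flow patterns, \emph{Adv. Appl. Mech.} 3 (1953), 145--184.
\bibitem{HL1} Y. Hu and J. Li, On a global supersonic-sonic patch characterized by 2-D steady full Euler equations, \emph{Adv. Differential Equations} 25 (2020), 213--254.
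\bibitem{HL2} Y. Hu and J. Li, Sonic-supersonic solutions for the two-dimensional steady full Euler equations, \emph{Arch. Ration. Mech. Anal.} 235 (2020), 1819--1871.
\bibitem{Ku} A. G. Kuz'min, \emph{Boundary Value Problems for Transonic Flow}, Wiley, Chichester, 2002.
\bibitem{Lax} P. D. Lax, Asymptotic solutions of oscillatory initial value problems, \emph{Duke Math. J.} 24 (1957), 627--646.
\bibitem{LMP} D. Lupo, C. S. Morawetz and K. R. Payne, On closed boundary value problems for equations of mixed elliptic-hyperbolic type, \emph{Comm. Pure Appl. Math.} 60 (2007), 1319--1348.
\bibitem{Me} R. B. Melrose, Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces, in \emph{Spectral and Scattering Theory}, Dekker, New York, 1994, 85--130.
\bibitem{M1} C. S. Morawetz, On the non-existence of continuous transonic flows past profiles I--III, \emph{Comm. Pure Appl. Math.} 9 (1956), 45--68; 10 (1957), 107--131; 11 (1958), 129--144.
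\bibitem{M2} C. S. Morawetz, The Dirichlet problem for the Tricomi equation, \emph{Comm. Pure Appl. Math.} 23 (1970), 587--601.
\bibitem{M3} C. S. Morawetz, On a weak solution for a transonic flow problem, \emph{Comm. Pure Appl. Math.} 38 (1985), 797--817.
\bibitem{NT} A. A. Nikol'skii and G. I. Taganov, Gas motion in a local supersonic region and conditions of potential-flow breakdown, \emph{Prikl. Mat. Mekh.} 10 (1946), 481--502.
\bibitem{Ri} F. Ringleb, Exakte L\"osungen der Differentialgleichungen einer adiabatischen Gasstr\"omung, \emph{Z. Angew. Math. Mech.} 20 (1940), 185--198.
\bibitem{Va} A. Vasy, Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces, \emph{Invent. Math.} 194 (2013), 381--513.
\end{thebibliography}

\end{document}
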